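\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dmax}{d_{\max}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Two-Sided Cheeger Inequalities for Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete Cheeger inequality $\lambda(G)\le h(G)\le\sqrt{8\dmax\lambda(G)}$ ties the spectral gap of a graph to its edge expansion. Gundert and Szedl\'ak, extending work of Parzanchevski, Rosenthal and Tessler, proved two versions of the first inequality for arbitrary $k$-dimensional simplicial complexes. For their Cheeger constants the second inequality fails.

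We define a constant $h^*(X)$ as the least ratio between the size of an oriented set of $k$-faces and the volume that this set encloses in the least-squares sense. It is at most both of the bounds of Gundert and Szedl\'ak, and we prove that every $k$-complex satisfies
\[
\lambda(X)\le h^*(X)\le 6\sqrt{(k+1)\,\dmax\,\lambda(X)}.
\]
For each $k\ge2$ the upper bound has the optimal order over the whole range of $\dmax$ and $\lambda(X)$. We also show that, for a complete $(k-1)$-skeleton, integer cochains with entries bounded by $N$ detect the spectral gap down to the order $\dmax/\log^2N$, and that this dependence on $N$ is optimal. Finally, neither cuts nor coboundary expansion, in the Hamming norm or in the $\ell_1$-norm, can give any size-independent lower bound on $\lambda(X)$.
\end{abstract}

\section*{Introduction}

The expansion of a graph $G$ on $n$ vertices can be measured by the second smallest eigenvalue $\lambda(G)$ of its Laplacian or by the Cheeger constant
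\[
h(G)=\min_{\emptyset\ne A\subsetneq V}\frac{n\,|E(A,V\setminus A)|}{|A||V\setminus A|}.
\]
By the discrete Cheeger inequality \cite{Alon,AM,Dodziuk}, the two control each other:
\[
\lambda(G)\le h(G)\le\sqrt{8\dmax\lambda(G)}.
\]
It is essential for the theory of expanders that $n$ does not appear here.

Now let $X$ be a simplicial complex of dimension $k\ge1$ on a set $V$ of $n$ vertices. Let $\lambda(X)$ be the smallest non-trivial eigenvalue of Eckmann's upper Laplacian \cite{Eckmann} in dimension $k-1$ (see Section~\ref{sec:prelim}). We write $\dmax$ for the largest number of $k$-faces containing a $(k-1)$-face, and put
\[
D:=(k+1)\,\dmax .
\]

The \emph{completion} $K=K(X)$ arises from $X$ by adding every $k$-simplex whose boundary lies in $X$. For disjoint sets $A_0,\dots,A_j\subseteq V$, let $F(A_0,\dots,A_j)$ and $F^\partial(A_0,\dots,A_j)$ be the sets of $j$-faces of $X$ and of $K$ with one vertex in each $A_i$. The following constants were introduced in \cite{PRT} and \cite{GS}, respectively:
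\[
h(X)=\min_{V=\amalg_{i=0}^kA_i}\frac{n\,|F(A_0,\dots,A_k)|}{|F^\partial(A_0,\dots,A_k)|},
\qquad
h'(X)=\min_{\substack{V=\amalg_{i=0}^{k-1}A_i,\ f\in C^{k-1}(X;\Z_2)\\ \supp f\subseteq F(A_0,\dots,A_{k-1})}}\frac{n\,|\delta_Xf|}{|\delta_Kf|}.
\]
Here $|\cdot|$ is the size of the support of a cochain, and quotients with denominator $0$ are $\infty$. For a partition attaining $h(X)$, let $d(\sigma)$ count the members of $F^\partial(A_0,\dots,A_k)$ that contain the $(k-1)$-face $\sigma$. Let $C(X)\le n$ be the maximum of $\sum_{\sigma\subset\tau}d(\sigma)$ over $\tau\in F^\partial(A_0,\dots,A_k)$.

Parzanchevski, Rosenthal and Tessler \cite{PRT} proved $\lambda(X)\le h(X)$ when the $(k-1)$-skeleton is complete. This hypothesis was later removed, and the bound strengthened in two ways.

\begin{theorem}[Gundert and Szedl\'ak \cite{GS}]\label{thm:GS}
Every $k$-complex $X$ satisfies
\[
\lambda(X)\le\min\Bigl\{\frac{C(X)}{n}h(X),\ h'(X)\Bigr\}.
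\]
\end{theorem}

This is one half of a Cheeger inequality. The other half fails, since both bounds can be positive when $\lambda(X)=0$ \cite{GS,PRT}. The converses that we know of all carry a restriction. The one in \cite{PRT} needs a complete skeleton and has an additive error depending on $\dmax$. Those of Steenbergen, Klivans and Mukherjee \cite{SKM} need $\dmax\le2$. Jost and Zhang \cite{JZ} and Botnan and Dong \cite{BD} prove two-sided inequalities for all complexes, but outside the setting of manifolds and pseudomanifolds their constants grow with the number of faces.

We give two strengthenings of Theorem~\ref{thm:GS}. Each comes with a converse that does not depend on the size of the complex.

\paragraph{} An \emph{oriented set} of $k$-faces is a real cochain $s$ with values in $\{0,\pm1\}$. We call it a \emph{cut} if it is a coboundary. Let $\delta^+s$ be the least-squares solution of $\delta f=s$ of smallest norm, and define the \emph{volume enclosed by $s$} as
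\[
\vol(s):=\|\delta^+s\|^2 .
\]
In a connected graph the cut $s=\delta\1_A$ has $\vol(s)=|A||V\setminus A|/n$. So $|s|/\vol(s)$ is exactly the quotient appearing in $h(G)$. We define
\[
h^*(X):=\min_{s\in\{0,\pm1\}^{X_k}}\frac{|s|}{\vol(s)}
\]
if $\tilde H^{k-1}(X;\R)=0$. Otherwise, as for a disconnected graph, we put $h^*(X):=0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Every $k$-complex $X$ satisfies $h^*(X)\le\min\{\frac{C(X)}nh(X),\,h'(X)\}$ and
\[
\lambda(X)\le h^*(X)\le6\sqrt{(k+1)\,\dmax\,\lambda(X)}.
\]
If $\lambda(X)>0$ and $f$ is an eigenvector for $\lambda(X)$, then the upper bound is witnessed by one of the sets $\{\tau:|\delta f(\tau)|>t\}$, oriented by the sign of $\delta f$.
\end{theorem}

\paragraph{} Our second result keeps the form of $h'(X)$ and allows multiplicities instead. Let $\|[f]\|$ be the Euclidean distance from $f$ to the real coboundaries. For an integer $N\ge1$ put
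\[
h_N(X):=\min_{f\in\{-N,\dots,N\}^{X_{k-1}}}\frac{\|\delta f\|^2}{\|[f]\|^2}.
\]
For a complete $(k-1)$-skeleton this quotient is $n\|\delta_Xf\|^2/\|\delta_Kf\|^2$. Logarithms are natural throughout.

\begin{theorem}\label{thm:mult}
Every $k$-complex $X$ satisfies
\[
\lambda(X)\le h_N(X)\le h_1(X)\le\min\Bigl\{\frac{C(X)}nh(X),\ h'(X)\Bigr\}.
\]
Let $\gamma=\sqrt{D/\lambda(X)}$, assuming $\lambda(X)>0$, or let $\gamma=\sqrt k$, assuming that the $(k-1)$-skeleton is complete. In either case, if $\log N>8\gamma$, then
\[
\sqrt{h_N(X)}\le\frac{\sqrt{\lambda(X)}+8\sqrt D/\log N}{1-8\gamma/\log N}.
\]
\end{theorem}

Thus $h_N(X)\le9\lambda(X)$ as soon as $\log N\ge16\sqrt{D/\lambda(X)}$. For a complete skeleton and $\log N\ge16\sqrt k$ we get
\begin{equation}\label{eq:additive}
\lambda(X)\le h_N(X)\le8\lambda(X)+\frac{512\,D}{\log^2N}.
\end{equation}

Our last result shows that these bounds have the right order. We write $a\lesssim b$ if $a\le c\,b$ for a constant $c$ that depends only on $k$.

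\begin{theorem}\label{thm:sharp}
Let $k,m\ge2$.
\begin{enumerate}[label=\alph*)]
\item For every $r\ge2$ there is a $k$-complex $X$ with $\dmax=6r$, $\lambda(X)\lesssim r/m^2$ and $h^*(X)\gtrsim r/m$.
\item There is a $k$-complex $X$ with complete $(k-1)$-skeleton, $\dmax\lesssim1$ and $0<\lambda(X)\lesssim1/m^2$, in which every cut has $\vol(s)\lesssim|s|$, and $h_N(X)\gtrsim1/\log^2N$ for all $N\ge2$.
\item There is a $k$-complex $Y$ with $\dmax=6$ and $0<\lambda(Y)\lesssim1/m^2$ such that all $(k-1)$-cochains $f$ satisfy
\[
\min_w|f+\delta w|\lesssim|\delta f|\qquad\text{and}\qquad\min_w\|f+\delta w\|_1\lesssim\|\delta f\|_1,
\]
the former over every abelian group and the latter over $\R$.
\end{enumerate}
\end{theorem}

\subsection*{Discussion of Results.}
\begin{enumerate}
\item By Theorems~\ref{thm:main} and~\ref{thm:sharp}a), the complexes in a) have $\lambda(X)$ of order $r/m^2$ and $h^*(X)$ of order $\sqrt{\dmax\lambda(X)}$, with $r$ and $m$ arbitrary. The factor $\sqrt{k+1}$ is needed as well: the boundary of the $(k+1)$-simplex has $\dmax=2$ and $h^*\ge\lambda=k+2$. We do not know the best constant in place of $6$.

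\item The improvement over Theorem~\ref{thm:GS} can be by an arbitrarily large factor. In Theorem~\ref{thm:sharp}b) both earlier bounds stay away from zero, whereas $h^*(X)\lesssim1/m$. The same complexes show that $\log^2N$ in \eqref{eq:additive} cannot be replaced by a faster growing function, and that $h_N\le9\lambda$ can require $\log N\gtrsim\sqrt{D/\lambda}$.

\item The minimum defining $h^*$ runs over all oriented sets, so for graphs $h^*(G)$ may be smaller than $h(G)$. One might prefer to minimize over cuts only. Theorem~\ref{thm:sharp}b) shows that for $k\ge2$ no size-independent converse would then be left, even for complete skeleta and bounded degrees.

\item Projecting a cochain away from the coboundaries is the method of \cite{GS}. The number $h^*(X)^{-1/2}$ is a signed version of Lev's discrete norm \cite{Lev} of the matrix $\delta^+$; see also Bilu and Linial \cite{BL}. Applied directly, Lev's comparison with the operator norm loses a logarithm of the $\ell_1$- and $\ell_\infty$-operator norms of $\delta^+$, and these are not bounded in terms of $D$ and $\lambda(X)$. We instead combine the random threshold from the classical proof for graphs with the map $x\mapsto x|x|^{i\theta}$. Lemma~\ref{lem:twist} about this map is an elementary discrete form of the commutator estimates of Rochberg and Weiss \cite{RW} and of Iwaniec and Sbordone \cite{IS}.
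\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Cochains.}
Complexes are finite, and $X_j$ is the set of $j$-faces, with $X_{-1}=\{\emptyset\}$. We fix a linear order on $V$. A different order only changes signs of coordinates and affects none of our constants. A $j$-cochain is a map from $X_j$ to an abelian group, which is $\R$ unless stated otherwise. Its coboundary is
\[
\delta f(\tau)=\sum_l(-1)^lf(\tau\setminus\{v_l\}),\qquad\tau=\{v_0<\dots<v_{j+1}\}.
\]
We write $\|\cdot\|_q$ for the $\ell_q$-norm, $\|\cdot\|=\|\cdot\|_2$, and $\partial$ for the adjoint of $\delta$. The space $C^{k-1}$ is the orthogonal sum of the coboundaries $B^{k-1}=\im\delta$ and the cycles $Z_{k-1}=\ker\partial$. If $Q$ is the orthogonal projection onto $Z_{k-1}$, then $\|[f]\|=\|Qf\|$. Linear maps are extended to complex cochains when needed.

\paragraph{The Spectral Gap.}
The upper Laplacian is $\partial\delta\colon C^{k-1}\to C^{k-1}$, and $\lambda(X)$ is its smallest eigenvalue on $Z_{k-1}$. Equivalently,
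\begin{equation}\label{eq:rayleigh}
\lambda(X)=\min_{f\notin B^{k-1}}\frac{\|\delta f\|^2}{\|[f]\|^2}.
\end{equation}
So $\lambda(X)>0$ if and only if $\tilde H^{k-1}(X;\R)=0$. By Cauchy--Schwarz $\|\delta f\|^2\le D\|f\|^2$, and hence $\lambda(X)\le D$.

The map $\delta^+\colon C^k\to C^{k-1}$ is the Moore--Penrose inverse of $\delta$, and $P=\delta\delta^+$ is the orthogonal projection onto $\im\delta$. If $\lambda(X)>0$, then
\begin{equation}\label{eq:vol}
\vol(s)\le\|s\|^2/\lambda(X)\qquad\text{and}\qquad\vol(\delta f)=\|[f]\|^2 .
\end{equation}

\paragraph{Complete Skeleta.}
On the complete $k$-complex, $\partial\delta+\delta\partial=nI$ in dimension $k-1$ (see \cite{GS,PRT}). Hence $\|\partial s\|^2\le n\|s\|^2$ for every $k$-cochain of a complex on $n$ vertices. If $X$ has a complete $(k-1)$-skeleton, it also follows that
\begin{equation}\label{eq:complete}
\|\delta_Kf\|^2=n\|Qf\|^2\qquad\text{and}\qquad\|\partial f\|^2=n\|f-Qf\|^2\qquad(f\in C^{k-1}).
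\end{equation}

\section{Comparison with Other Notions of Expansion}\label{sec:notions}

\paragraph{The Constants of Gundert and Szedl\'ak.}
The next statement contains both parts of Theorem~\ref{thm:GS}. It also replaces the maximum in $C(X)$ by an average.

\begin{proposition}\label{prop:compare}
Suppose that $f\in C^{k-1}$ and $s=\delta_Kf\ne0$ both take values in $\{0,\pm1\}$. Let $d(\sigma)$ count the faces in $\supp s$ containing $\sigma\in X_{k-1}$, and let $\bar C$ be the average of $\sum_{\sigma\subset\tau}d(\sigma)$ over $\tau\in\supp s$. Then
\[
\max\{h^*(X),h_1(X)\}\le\min\{n,\bar C\}\cdot\frac{|\delta_Xf|}{|\delta_Kf|}.
\]
In particular, $h^*(X)$ and $h_1(X)$ are at most $\min\{\frac{C(X)}nh(X),h'(X)\}$.
\end{proposition}

\begin{proof}
The boundary $\partial s$, taken in $K$, lies in $Z_{k-1}$. Therefore
\[
|s|=\langle f,\partial s\rangle\le\|[f]\|\,\|\partial s\|.
\]
We have $\|\partial s\|^2\le n|s|$ and $\|\partial s\|^2\le\sum_\sigma d(\sigma)^2=\bar C|s|$. So $\|[f]\|^2\ge|s|/\min\{n,\bar C\}$, and the first claim follows from the definitions and \eqref{eq:vol}.

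For the second claim we use an observation from \cite{GS}. Given $V=\amalg_{i=0}^{k-1}A_i$, order $V$ block by block. Let $f$ have values in $\{0,1\}$ and support in $F(A_0,\dots,A_{k-1})$. A $k$-face of $K$ with a facet in $F(A_0,\dots,A_{k-1})$ has exactly two such facets, obtained by deleting consecutive vertices, so they enter $\delta_Kf$ with opposite signs. Thus $\delta_Kf$ has values in $\{0,\pm1\}$ and the same support over $\R$ as over $\Z_2$. This gives the bound $h'(X)$.

For a partition $A_0,\dots,A_k$ attaining $h(X)$, take the indicator $f$ of $F(A_0,\dots,A_{k-1})$. It is of the above kind, with $A_{k-1}\cup A_k$ as the last block. Here $\supp\delta_Kf=F^\partial(A_0,\dots,A_k)$, and so $\bar C\le C(X)$.
\end{proof}

\paragraph{Volume and Linking Numbers.}
Suppose that the skeleton is complete and $\lambda(X)>0$. For $\tau\in K_k$ let $c_\tau$ be the $k$-chain of least norm in $X$ with the same boundary as $\tau$. Since $c_\tau\in\im\delta$, we have $(\delta_K\delta^+s)(\tau)=\langle Ps,c_\tau\rangle=\langle s,c_\tau\rangle$. So \eqref{eq:complete} gives
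\[
h^*(X)=\min_s\frac{n\,|s|}{\sum_{\tau\in K_k}\langle s,c_\tau\rangle^2}.
\]
One may read $\langle s,c_\tau\rangle$ as the linking number of $s$ with the boundary of $\tau$. For the cut $F(A_0,\dots,A_k)$ it is $\pm1$ on $F^\partial(A_0,\dots,A_k)$ and $0$ elsewhere, which recovers the quotient in $h(X)$.

\paragraph{Coboundary Expansion.}
The minimum of $|\delta f|/\min_w|f+\delta w|$ over $\Z_2$-cochains is the coboundary expansion of Gromov, Linial, Meshulam and Wallach \cite{Gromov,LM,MW}. It can vanish while $\lambda(X)$ is large \cite{GW}. In the other direction, \cite{SKM} gives complexes on which both quantities are small and no polynomial converse holds. Theorem~\ref{thm:sharp}c) excludes every converse, even for bounded degrees.

Up to normalization, the $\ell_1$-version of this quotient is the constant used for general complexes in \cite{JZ,BD}. So Theorem~\ref{thm:sharp}c) also shows that the dependence on the size cannot be removed from their general lower bounds on $\lambda(X)$.

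\section{Examples}\label{sec:examples}

In this section we prove Theorem~\ref{thm:sharp}. Our complexes force a cochain to halve from one level to the next while the number of faces quadruples. These two rates balance in $\ell_2$ and in no other $\ell_q$. Geometrically decaying test functions are used in a similar way for Baumslag--Solitar groups in \cite{HLWZ}.

\paragraph{A Tree of M\"obius Strips.}
Take the complete $4$-ary rooted tree with levels $0,\dots,m$. For each node $v$ take three vertices $v_0,v_1,v_2$, with indices modulo $3$. If $v$ has parent $p$, add the \emph{strip} formed by the nine triangles
\[
p_jv_{2j}v_{2j+1},\qquad p_jv_{2j+1}v_{2j+2},\qquad p_jp_{j+1}v_{2j+2}\qquad(j=0,1,2).
\]
This is the six-vertex projective plane with the triangle $p_0p_1p_2$ removed. Call $v_0v_1v_2$ the \emph{cap} at $v$. Let $Y'$ consist of all strips and the cap at the root. Let $Y$ consist of $Y'$ and the caps at all leaves. The two complexes have the same edges, and both have $\dmax=6$. All edges of the forms $v_0v_1$, $v_1v_2$ and $p_0v_0$ together form a spanning tree $\Gamma$.

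For a $1$-cochain $f$, read as an antisymmetric function on directed edges, put
\[
x_v=f(v_0v_1)+f(v_1v_2)+f(v_2v_0).
\]
Adding a coboundary to $f$ does not change $x$, so $\|x\|^2\le3\|[f]\|^2$ for real $f$.

The nine triangles of a strip alternate cyclically with the nine edges
\[
p_0v_0,\ p_0v_1,\ p_0v_2,\ p_1v_2,\ p_1v_0,\ p_1v_1,\ p_2v_1,\ p_2v_2,\ p_2v_0 .
\]
Their remaining edges run twice around $v_0v_1v_2$ and once around $p_0p_1p_2$. Summing around the strip gives
\begin{equation}\label{eq:halving}
2x_v-x_p=\rho_v,
\end{equation}
where $\rho_v$ is a signed sum of the nine values of $\delta f$ on the strip. On a cap at $v$ we have $\delta f=\pm x_v$.

Conversely, $f|_\Gamma$ and $x$ can be prescribed freely, and they determine $f$ on the edges $v_2v_0$. The values of $\delta f$ on the first eight triangles of each strip can then be prescribed freely, and they determine $f$ on the edges $p_jv_l$ one after the other. In this process each value of $f$ is a signed sum of boundedly many data, and each datum is used boundedly often. Hence
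\begin{equation}\label{eq:local}
\|f\|_q\lesssim\|f|_\Gamma\|_q+\|x\|_q+\|\delta f\|_q\qquad(1\le q\le\infty),
\end{equation}
and the same holds for the Hamming norm over any abelian group.

Choose $x_v=2^{-j}\sin(\pi j/m)$ on level $j$, and let $\delta f$ vanish on eight triangles of each strip. Then $\delta f$ vanishes on all caps of $Y$. By \eqref{eq:halving},
\[
\|\delta f\|^2=4\sum_{j=1}^m\Bigl(\sin\frac{\pi j}m-\sin\frac{\pi(j-1)}m\Bigr)^2\le\frac{4\pi^2}m,
\qquad\text{while}\qquad
\|[f]\|^2\ge\frac{\|x\|^2}3=\frac m6 .
\]
Therefore
\begin{equation}\label{eq:smallgap}
\lambda(Y')\le\lambda(Y)\le24\pi^2/m^2 .
\end{equation}

\paragraph{Raising the Dimension.}
For a $k$-complex $X$ and $r\ge2$, let $X*r$ be the join of $X$ with $r$ isolated vertices, placed first in the order. It has dimension $k+1$ and maximum degree $\max\{r,\dmax(X)\}$. A $k$-cochain on $X*r$ is a tuple $g=(g_0,g_1,\dots,g_r)$ with $g_0\in C^k(X)$ and $g_1,\dots,g_r\in C^{k-1}(X)$, and
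\begin{equation}\label{eq:join}
\delta g=(g_0-\delta g_1,\dots,g_0-\delta g_r).
\end{equation}
The $k$-coboundaries are the tuples $(\delta w_0,\,w_0-\delta w_1,\dots,w_0-\delta w_r)$.

If $z\in Z_{k-1}(X)$, then $(0,z,-z,0,\dots,0)$ is orthogonal to these and has the same Rayleigh quotient as $z$. So $\lambda(X*r)\le\lambda(X)$. If $\lambda(X)>0$ and $\delta g=0$, then $g_j-g_1$ is a coboundary for every $j\ge1$, and hence $g$ is a coboundary. So $\lambda(X)>0$ implies $\lambda(X*r)>0$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}a)]
Call a complex \emph{$A$-bounded} if $\lambda>0$ and $\|\delta^+s\|^2\le A\|s\|_1\|s\|_\infty$ for all real cochains $s$ of top dimension. Such a complex has $h^*\ge1/A$.

\emph{Step 1: $Y'$ is $O(m)$-bounded.} Solving \eqref{eq:halving} from the root downwards shows that every $s\in C^2(Y')$ equals $\delta f$ for a unique $f$ vanishing on $\Gamma$. In particular $\lambda(Y')>0$. Put $y_v=x_v$ at the root and $y_v=\rho_v/2$ elsewhere. Then $\|y\|_1\le\|s\|_1$ and $\|y\|_\infty\le5\|s\|_\infty$. If $v^j$ denotes the $j$-th ancestor of $v$, with $v^0=v$, then $x_v=\sum_j2^{-j}y_{v^j}$. So
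\[
x_v^2\le2\sum_{j\le l}2^{-j-l}|y_{v^j}||y_{v^l}|\le4\|y\|_\infty\sum_j4^{-j}|y_{v^j}| .
\]
A node is the $j$-th ancestor of at most $4^j$ nodes, so $\|x\|^2\le4(m+1)\|y\|_1\|y\|_\infty$. The claim follows from $\|\delta^+s\|\le\|f\|$ and \eqref{eq:local}.

\emph{Step 2: raising the degree.} Let $Y'[r]$ be the blow-up of $Y'$: each vertex is replaced by $r$ consecutive copies, and each face $\sigma$ by all its $r^{|\sigma|}$ lifts. It has $\dmax=6r$. The functions on the lifts of $\sigma$ form the space $\bigotimes_{u\in\sigma}\R^r$. Split each factor into the constants and their orthogonal complement. For each face $\alpha$ of $Y'$, collect the terms in which the complement occurs exactly at the vertices of $\alpha$. The coboundary only tensors with constants, so it respects this orthogonal decomposition. Up to orientations, it acts on the summand of $\alpha$ as a direct sum of copies of $\sqrt r$ times the coboundary of the link $\{\sigma\setminus\alpha:\alpha\subseteq\sigma\in Y'\}$.

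Every edge of $Y'$ has a non-empty link. The link of a vertex $v_j$ has at most $17$ vertices. It is connected, since each strip or cap containing $v_j$ contributes a path or a cycle through $v_{j+1}$. So on the summands with $\alpha\ne\emptyset$, the upper Laplacian is $\gtrsim r$ on $1$-cochains orthogonal to the coboundaries. The summand $\alpha=\emptyset$ consists of the pull-backs from $Y'$. It follows that $0<\lambda(Y'[r])\le r\lambda(Y')$.

For $s\in C^2(Y'[r])$ let $\bar s\in C^2(Y')$ be its average over lifts. Then $\|\bar s\|_1\le r^{-3}\|s\|_1$ and $\|\bar s\|_\infty\le\|s\|_\infty$. Hence
\[
\|\delta^+s\|^2\lesssim r^2\|\delta^+\bar s\|^2+\frac{\|s\|^2}r\lesssim\frac mr\,\|s\|_1\|s\|_\infty .
\]

\emph{Step 3: if $X$ is $A$-bounded, then $X*r$ is $(4A+1/r)$-bounded.} Let $s=(s_1,\dots,s_r)$ have mean $\bar s$, and put $g_0=\bar s$ and $g_j=-\delta^+(s_j-\bar s)$. The components of $s-\delta g$ are $(I-P)(s_j-\bar s)$. They sum to zero and are orthogonal to the coboundaries of $X$. By \eqref{eq:join}, $g$ is thus a least-squares solution of $\delta g=s$, and
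\[
\|\delta^+s\|^2\le\|g\|^2\le\|s\|^2/r+4A\|s\|_1\|s\|_\infty .
\]

Applying Step 3 to $Y'[r]$ a total of $k-2$ times and using \eqref{eq:smallgap} gives the required complex.
\end{proof}

Parts b) and c) rest on the following properties of $Y$ and its suspensions.

\begin{lemma}\label{lem:Y}
For $k,m\ge2$ there are a $k$-complex $Y$ with $\dmax=6$ and $\lambda(Y)\le24\pi^2/m^2$, and a set $\Gamma\subseteq Y_{k-1}$, such that the following hold for $(k-1)$-cochains $f$.
\begin{enumerate}[label=(\roman*)]
\item Over any abelian group, $f$ differs by a coboundary from a cochain vanishing on~$\Gamma$.
\item Over $\R$ we have $\|f\|\lesssim\|f|_\Gamma\|+\|[f]\|$.
\item Let $f$ vanish on $\Gamma$. Then $|f|\lesssim|\delta f|$ over any abelian group. Over $\R$ we have $\|f\|_q\lesssim\eta^{-1}\|\delta f\|_q$ for all $q\in[1,\infty]$ with $\eta:=|\frac1q-\frac12|>0$.
\end{enumerate}
\end{lemma}

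\begin{proof}
For $k=2$ take $Y$ and $\Gamma$ as above. Then (i) holds because $\Gamma$ is a spanning tree. Statement (ii) follows from \eqref{eq:local}, as $\|x\|$ and $\|\delta f\|$ are $\lesssim\|[f]\|$. For (iii) it suffices, again by \eqref{eq:local}, to bound $x$.

If $x_p\ne0$, then each child $v$ of $p$ has $x_v\ne0$ or $\rho_v\ne0$. If $\nu$ is the number of leaves in $\supp x$, this gives $4(|x|-\nu)\le|x|+|\rho|$. The leaves carry caps, so $3|x|\le4\nu+|\rho|\le4|\delta f|$.

Next let $a_j$ and $b_j$ be the $\ell_q$-norms of $x$ and $\rho$ on level $j$. By \eqref{eq:halving} we have $|2a_j-4^{1/q}a_{j-1}|\le b_j$. Thus
\[
a_j\le4^{-\eta}a_{j-1}+b_j\quad\text{if }q>2,\qquad a_{j-1}\le4^{-\eta}a_j+b_j\quad\text{if }q<2 .
\]
The caps give $a_0,a_m\le\|\delta f\|_q$, and $\|\rho\|_q\le9\|\delta f\|_q$. Taking $\ell_q$-norms over $j$, we get $\|x\|_q\le4^{-\eta}\|x\|_q+10\|\delta f\|_q$ in both cases. Since $1-4^{-\eta}\ge\eta$ on $[0,\frac12]$, this proves (iii).

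To pass from $k$ to $k+1$, take $Y*2$. Choose the new set $\Gamma'$ so that $g|_{\Gamma'}$ consists of $g_1|_\Gamma$ and $g_2$. Write $\delta g=(s_1,s_2)$ and $f=g_1-g_2$. For every $w$, the cochain $g$ differs by a coboundary from $(s_2,f+\delta w,0)$, which gives (i). For (ii), apply the old (ii) to $f$, noting that $\|f|_\Gamma\|\le\sqrt2\,\|g|_{\Gamma'}\|$ and $\|[f]\|\le\sqrt2\,\|[g]\|$. Then use $g_1=f+g_2$, $g_0=s_2+\delta g_2$ and $\|s_2\|\lesssim\|[g]\|$. Finally, if $g$ vanishes on $\Gamma'$, then $g_0=s_2$, the cochain $g_1$ vanishes on $\Gamma$, and $\delta g_1=s_2-s_1$. This gives (iii).
\end{proof}

To complete the skeleton we need one known result.

\begin{proposition}[see \cite{LLR,RT}]\label{prop:steiner}
For each $k\ge2$ there are a number $d_0$ and arbitrarily large $k$-complexes $W$ with complete $(k-1)$-skeleton, $\dmax(W)\le d_0$ and $\lambda(W)\ge k+1$.
\end{proposition}

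Indeed, for large $d_0$ the union of $d_0$ independent random Steiner systems has spectral gap $d_0-O_k(\sqrt{d_0})$ with high probability.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}b) and c)]
Part c), including $\lambda(Y)>0$, follows from (i) and (iii) of Lemma~\ref{lem:Y}.

For b), we first show that every real $f\in C^{k-1}(Y)$ and every $M\ge3$ satisfy
\begin{equation}\label{eq:logM}
\|[f]\|\lesssim\log M\cdot\|\delta f\|\qquad\text{if $\delta f$ is integer-valued and }\|\delta f\|_\infty\le M .
\end{equation}
We may assume that $f$ vanishes on $\Gamma$. Put $s=\delta f$, $\eta=1/(2\log M)$, $1/q=\frac12+\eta$ and $1/q'=\frac12-\eta$. The non-zero values of $s$ have modulus in $[1,M]$, so $\|s\|_q^q\le\|s\|^2$ and $\|s\|_{q'}^{q'}\le M^{q'-2}\|s\|^2$. By H\"older's inequality and (iii),
\[
\|f\|^2\le\|f\|_q\|f\|_{q'}\lesssim\eta^{-2}\|s\|_q\|s\|_{q'}\le\eta^{-2}M^{2\eta}\|s\|^2=4e\log^2M\cdot\|s\|^2 .
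\]

Now take a large $W$ from Proposition~\ref{prop:steiner}, and place the vertex set $U$ of $Y$ in that of $W$ by a uniformly random injection. We require that
\begin{itemize}
\item no $k$-face of $W$ lies in $U$, and
\item there are no $\sigma,\sigma'\in Y_{k-1}$ with $|\sigma\cap\sigma'|=k-1$ and no $a\notin U$ such that $\sigma\cup\{a\}$ and $\sigma'\cup\{a\}$ are both faces of $W$.
\end{itemize}
The number of possible violations, indexed by subsets of $U$, does not depend on $W$. Once $k$ vertices are placed, each violation forces a further vertex into one of at most $d_0^2$ positions. So a suitable injection exists if $W$ is large enough.

Let $E=Y_{k-1}\setminus\Gamma$. Form $X$ from $W$ by deleting all $k$-faces that contain a member of $E$ and adding the $k$-faces of $Y$. Then $X$ has a complete $(k-1)$-skeleton and $\dmax\le d_0+6$. By our two requirements, a $(k-1)$-face outside $E$ lies in at most one deleted face.

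Take a minimizer in \eqref{eq:rayleigh} for $Y$ that vanishes on $\Gamma$, and extend it by zero. This preserves $\|\delta f\|$ and does not decrease $\|[f]\|$. So $\lambda(X)\le\lambda(Y)$.

It remains to prove \eqref{eq:logM} for $X$. For $f\in C^{k-1}(X)$ let $\tilde f$ be $f$ with its values on $E$ replaced by zero. Add a coboundary to $f$ so that $\|\tilde f\|$ is minimal; then $\tilde f\in Z_{k-1}$. On the surviving faces of $W$ we have $\delta\tilde f=\delta f$. The deleted faces contribute at most $k\|\tilde f\|^2$ to $\|\delta_W\tilde f\|^2$, by Cauchy--Schwarz. Hence
\[
(k+1)\|\tilde f\|^2\le\|\delta_W\tilde f\|^2\le\|\delta_Xf\|^2+k\|\tilde f\|^2,
\]
that is, $\|\tilde f\|\le\|\delta_Xf\|$. By (ii) and by \eqref{eq:logM} for $Y$,
\[
\|f\|\le\|\tilde f\|+\|f|_Y\|\lesssim\|\tilde f\|+\|[f|_Y]\|\lesssim\log M\cdot\|\delta_Xf\| .
\]
So \eqref{eq:logM} holds for $X$. Applied to cocycles it gives $\lambda(X)>0$. With $M=3$ it gives the claim about cuts, and with $M=(k+1)N$ the claim about $h_N(X)$.
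\end{proof}

\section{Twisting an Eigenvector}\label{sec:twist}

For graphs, one proves the Cheeger inequality by applying a threshold to an eigenvector. This works because a threshold preserves the relation $x=y$. It does not preserve the relation $x+y=z$ that a triangle imposes. We use a map that nearly preserves all such relations.

For a real vector $f$ and $\theta\in\R$, define $f^{(\theta)}$ entrywise by
\[
f^{(\theta)}(\sigma):=f(\sigma)\,|f(\sigma)|^{i\theta},
\]
with zero entries left unchanged. Then $\|f^{(\theta)}\|=\|f\|$, and $(cf)^{(\theta)}=c^{1+i\theta}f^{(\theta)}$ for $c>0$.

\begin{lemma}\label{lem:twist}
Let $M$ be a matrix with entries in $\{0,\pm1\}$ that has at most $a$ non-zero entries in each row and at most $b$ in each column. Then for every real vector $f$,
\[
\bigl\|Mf^{(\theta)}-a^{-i\theta}(Mf)^{(\theta)}\bigr\|\le\frac3e\,|\theta|\sqrt{ab}\,\|f\| .
\]
\end{lemma}

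\begin{proof}
Fix a row and write the corresponding entry of $Mf$ as $x_1+\dots+x_a$, where the $x_j$ are signed entries of $f$, padded with zeros. Let $y=\frac1a\sum x_j$ and $R=(\frac1a\sum x_j^2)^{1/2}$, so that $|y|\le R$. We may assume $R>0$. The entry to be estimated is
\[
\sum_jx_j|x_j|^{i\theta}-ay|y|^{i\theta}
=\sum_jx_j\bigl(|x_j|^{i\theta}-R^{i\theta}\bigr)-ay\bigl(|y|^{i\theta}-R^{i\theta}\bigr).
\]
Since $t|\log t|\le\max\{1,t^2\}/e$ for $t>0$, every real $x\neq0$ satisfies
\[
|x|\,\bigl||x|^{i\theta}-R^{i\theta}\bigr|\le|\theta|\,|x|\,\Bigl|\log\frac{|x|}R\Bigr|\le\frac{|\theta|}e\max\Bigl\{R,\frac{x^2}R\Bigr\}.
\]
So the sum over $j$ has modulus at most $2aR|\theta|/e$, and the last term at most $aR|\theta|/e$. The squared modulus of the entry is therefore at most $(3\theta/e)^2\,a\sum_jx_j^2$. Summing over the rows proves the lemma.
\end{proof}

In the rest of the paper $\lambda=\lambda(X)$, $f\in Z_{k-1}$ is a real unit eigenvector for $\lambda$, and
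\[
\kappa:=\frac3e\sqrt D .
\]
Lemma~\ref{lem:twist} for $M=\delta$ gives
\begin{equation}\label{eq:energy}
\|\delta f^{(\theta)}\|\le\sqrt\lambda+\kappa|\theta| .
\end{equation}
If $\lambda>0$, put $u=\delta f/\sqrt\lambda$. Then $\|u\|=1$ and $\partial u=\sqrt\lambda f$. By Lemma~\ref{lem:twist} for $\delta$ and for $\partial$, there are complex numbers $\omega,\omega'$ of modulus one, depending on $\theta$, such that
\begin{equation}\label{eq:pair}
\bigl\|\delta f^{(\theta)}-\omega\sqrt\lambda\,u^{(\theta)}\bigr\|\le\kappa|\theta|,
\qquad
\bigl\|\partial u^{(\theta)}-\omega'\sqrt\lambda\,f^{(\theta)}\bigr\|\le\kappa|\theta| .
\end{equation}

\section{Proofs of the Inequalities}

\subsection{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:compare} gives the comparison with $h(X)$ and $h'(X)$. If $\lambda=0$, then $h^*(X)=0$ and we are done. So let $\lambda>0$. Then $\lambda\le h^*(X)$ by \eqref{eq:vol}.

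For $t>0$ let $s_t(\tau)=\sgn u(\tau)$ if $|u(\tau)|>t$, and $s_t(\tau)=0$ otherwise. The next lemma says that the mean volume of these sets equals the mean volume of a random twist of $u$, and that small twists have large volume.

\begin{lemma}\label{lem:key}
Let $\theta_0=\sqrt\lambda/\kappa$. Then:
\begin{enumerate}[label=\alph*)]
\item $\displaystyle\int_0^\infty\vol(s_t)\,2t\,dt=\int_\R\|\delta^+u^{(\theta)}\|^2\,\frac{d\theta}{\pi(1+\theta^2)}$.
\item $\displaystyle\|\delta^+u^{(\theta)}\|\ge\frac{1-|\theta|/\theta_0}{\sqrt\lambda}$ for $|\theta|\le\theta_0$.
\end{enumerate}
\end{lemma}

We deduce the theorem from the lemma before proving the latter.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\lambda\le D$, we have $\theta_0<1$. Using $1/(1+\theta^2)\ge1-\theta^2$, we obtain from Lemma~\ref{lem:key} that
\begin{align*}
\int_0^\infty\vol(s_t)\,2t\,dt
&\ge\frac2{\pi\lambda}\int_0^{\theta_0}\Bigl(1-\frac\theta{\theta_0}\Bigr)^2(1-\theta^2)\,d\theta\\
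&=\frac{2\theta_0}{\pi\lambda}\Bigl(\frac13-\frac{\theta_0^2}{30}\Bigr)
\ge\frac{3\theta_0}{5\pi\lambda}=\frac e{5\pi\sqrt{D\lambda}}>\frac1{6\sqrt{D\lambda}} .
\end{align*}
On the other hand, $\int_0^\infty|s_t|\,2t\,dt=\|u\|^2=1$. So some $t$ satisfies $|s_t|<6\sqrt{D\lambda}\,\vol(s_t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
a) The Cauchy distribution has characteristic function $e^{-|x|}$. So for any two faces $\tau,\tau'$ with $a=u(\tau)\ne0$ and $b=u(\tau')\ne0$,
\begin{align*}
\int_0^\infty s_t(\tau)s_t(\tau')\,2t\,dt
&=\sgn(ab)\min\{a^2,b^2\}=ab\,e^{-\left|\log|a|-\log|b|\right|}\\
&=\int_\R u^{(\theta)}(\tau)\,\overline{u^{(\theta)}(\tau')}\,\frac{d\theta}{\pi(1+\theta^2)} .
\end{align*}
If $a=0$ or $b=0$, both integrals vanish. Multiply by the $(\tau,\tau')$-entry of $(\delta^+)^{\mathsf T}\delta^+$ and sum over $\tau$ and $\tau'$.

b) Put $v=u^{(\theta)}$ and $\varepsilon=|\theta|/\theta_0$. By the first estimate in \eqref{eq:pair}, the unit vector $v$ is within distance $\varepsilon$ of $\im\delta$. So $\|Pv\|^2\ge1-\varepsilon^2$. By the second estimate, $\|\partial v\|\le(1+\varepsilon)\sqrt\lambda$. Hence
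\[
1-\varepsilon^2\le\langle Pv,v\rangle=\langle\delta^+v,\partial v\rangle\le(1+\varepsilon)\sqrt\lambda\,\|\delta^+v\| .\qedhere
\]
\end{proof}

The argument does not use the vanishing of cohomology. For every $k$-complex it shows that $\lambda^+\le\min_s|s|/\vol(s)\le6\sqrt{D\lambda^+}$, where $\lambda^+$ is the smallest positive eigenvalue of the upper Laplacian.

\subsection{Proof of Theorem~\ref{thm:mult}}

The first chain of inequalities follows from \eqref{eq:rayleigh} and Proposition~\ref{prop:compare}. For the converse we restrict the eigenvector $f$ to a window of magnitudes and then round it.

Put $\ell=\frac12\log N$. Let $\varphi(x)=\sqrt{2/\ell}\,\sin(\pi x/\ell)$ on $[0,\ell]$ and $\varphi(x)=0$ elsewhere. For $t\in\R$ define
\[
g_t(\sigma)=f(\sigma)\,\varphi\bigl(\log|f(\sigma)|-t\bigr),
\]
with $g_t(\sigma)=0$ if $f(\sigma)=0$. For a family of vectors $y_t$ we write $\|y\|_{L^2}=(\int_\R\|y_t\|^2dt)^{1/2}$.

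\begin{lemma}\label{lem:window}
With $\gamma$ as in Theorem~\ref{thm:mult},
\[
\|\delta g\|_{L^2}\le\sqrt\lambda+\frac{3\pi}{e\ell}\sqrt D
\qquad\text{and}\qquad
\|Qg\|_{L^2}\ge1-\frac{3\pi}{e\ell}\,\gamma .
\]
\end{lemma}

\begin{proof}
Let $\hat\varphi(\theta)=\int\varphi(x)e^{-i\theta x}dx$ and $d\mu=|\hat\varphi(\theta)|^2d\theta/2\pi$. By Plancherel's theorem, $\mu$ has total mass $\int\varphi^2=1$ and second moment $\int(\varphi')^2=\pi^2/\ell^2$, and
\[
\int\varphi(x-t)\varphi(y-t)\,dt=\int e^{i\theta(x-y)}\,d\mu(\theta).
\]
Comparing products of entries as in Lemma~\ref{lem:key}a), we get $\|Tg\|_{L^2}^2=\int\|Tf^{(\theta)}\|^2d\mu$ for every real matrix $T$. For $T=\delta$, the first claim follows from \eqref{eq:energy} and the triangle inequality in $L^2(\mu)$.

For $T=Q$, the second claim follows in the same way once we know that
\[
\|f^{(\theta)}-Qf^{(\theta)}\|\le\frac3e\,\gamma\,|\theta| .
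\]
For $\gamma=\sqrt{D/\lambda}$ this is a consequence of the second estimate in \eqref{eq:pair}, because $\partial u^{(\theta)}$ is a cycle. For $\gamma=\sqrt k$, apply Lemma~\ref{lem:twist} to $\partial\colon C^{k-1}\to C^{k-2}$ with $a=n$ and $b=k$. Since $\partial f=0$, it gives $\|\partial f^{(\theta)}\|\le\frac3e|\theta|\sqrt{nk}$, and \eqref{eq:complete} yields the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $a_t=e^{t-\ell}\sqrt{2/\ell}$. As $N=e^{2\ell}$, we have $\|g_t\|_\infty\le Na_t$. Round the entries of $g_t/a_t$ towards zero to get an integer cochain $p_t$ with $\|p_t\|_\infty\le N$.

The error $\xi_t=g_t-a_tp_t$ satisfies $|\xi_t(\sigma)|\le a_t$, and $\xi_t(\sigma)=0$ unless $e^t\le|f(\sigma)|$. Hence
\[
\|\xi\|_{L^2}^2\le\sum_{\sigma\in\supp f}\int_{-\infty}^{\log|f(\sigma)|}a_t^2\,dt=\frac{e^{-2\ell}}\ell\le\frac1{4\ell^2}.
\]
We have $3\pi/e+\frac12<4$, $\gamma\ge1$ and $4/\ell=8/\log N$. Lemma~\ref{lem:window} and the triangle inequality therefore give
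\[
\|\delta(g-\xi)\|_{L^2}\le\sqrt\lambda+\frac{8\sqrt D}{\log N},
\qquad
\|Q(g-\xi)\|_{L^2}\ge1-\frac{8\gamma}{\log N}.
\]
By the definition of $h_N(X)$, we have $\|\delta p_t\|^2\ge h_N(X)\|Qp_t\|^2$ for every $t$. Multiplying by $a_t^2$ and integrating over $t$ gives $\|\delta(g-\xi)\|_{L^2}^2\ge h_N(X)\|Q(g-\xi)\|_{L^2}^2$, and the theorem follows.
\end{proof}

\end{document}
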